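\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[prop]{Construction}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\M}{\overline{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\irr}{\mathrm{irr}}

\begin{document}
\title{Semiample extremal rays on $\M_{0,n}$ from cyclic covers}
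\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fedorchuk's conjecture that the divisors $2p^2\lambda_{n,p}(j)-\delta_{\irr}$, which come from cyclic covers of odd prime degree $p$, span extremal rays of $\Nef(\M_{0,n}/S_n)$. For $n\geq 2p$ they are in fact extremal in the full cone $\Nef(\M_{0,n})$. They are also semiample in every characteristic, and both statements extend to composite degree. In addition, we determine the face of $\Nef(\M_{0,n})$ containing any given type A level one conformal blocks divisor.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the nef divisors on $\M_{0,n}$ that arise from cyclic covers of the line. For a prime $p\mid n$, Fedorchuk \cite{Fed11} considered the degree $p$ cyclic cover branched at the marked points. It gives classes on $\M_{0,n}$: the determinants $\lambda_{n,p}(j)$ of the eigenbundles of the Hodge bundle, and the pullback of $\delta_{\irr}$. He identified the $\lambda_{n,p}(j)$ with conformal blocks divisors. His main application, \cite[Theorem C]{Fed11}, is that
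\begin{equation}\label{E:fed}
2p^2\lambda_{n,p}(j)-\delta_{\irr}
\end{equation}
spans an extremal ray of $\Nef(\M_{0,n}/S_n)$ when $p=3$. He predicted the same for all odd primes \cite[\S5.1]{Fed11}, \cite[Example 4.3]{Fed13}, and left semiampleness open even for $p=3$ \cite[Remark 5.3]{Fed11}.

Nefness of \eqref{E:fed}, and of its weighted and composite versions, was proved in \cite[Theorem 4.2]{Fed13}. Semiampleness criteria were developed in \cite{Fed14}, and symmetric F-nef divisors are semiample for $n\leq 19$ by Moon and Swinarski \cite{MS}. On the other hand, Alexeev \cite{Ale} has shown that the F-conjecture fails for large $n$. So even nefness of an extremal ray of the F-cone cannot be taken for granted.

To state our results, call $x\in\RR^n$ a \emph{weight vector} if $\sum x_i\in\ZZ$. The \emph{weight} of $I\subset[n]$ is $x(I)=\sum_{i\in I}x_i$. A nonempty proper subset is \emph{integral} if its weight is an integer. Write $\{y\}$ for the fractional part of $y$, put $\varphi(y)=\{y\}(1-\{y\})$, and set
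\[
\sD(x)=\sum_i\varphi(x_i)\psi_i-\sum_{I,J}\varphi(x(I))\Delta_{I,J},\qquad
\sZ(x)=\sum_{x_i\in\ZZ}\psi_i-\sum_{I,J:\ x(I)\in\ZZ}\Delta_{I,J}.
\]
For $x\in\frac1m\ZZ^n$ we define
\[
\sE_m(x)=\sD(x)+\tfrac1m\sZ(x),\qquad \sH(x)=\psi-\Delta+\tfrac12\sZ(x).
\]
By \cite[Propositions 3.1 and 4.8]{Fed11}, the determinants of the eigenbundles for weighted cyclic covers are the classes $\frac12\sD(x)$ with $x$ rational, and \eqref{E:fed} equals $p^2\sE_p(j/p,\dots,j/p)$.

\begin{main}\label{T:A}
Let $m\geq3$, let $j$ be coprime to $m$, and let $n\geq2m$ be a multiple of $m$. Then $\sE_m(j/m,\dots,j/m)$ spans an extremal ray of the F-cone of $\M_{0,n}$. Hence it spans an extremal ray of $\Nef(\M_{0,n})$ and of $\Nef(\M_{0,n}/S_n)$.
\end{main}

In the remaining case $n=m$, the divisor is zero for $j\equiv\pm1\pmod m$. For other $j$ it is one of the divisors shown by Arap, Gibney, Stankewicz, and Swinarski \cite{AGSS} to be extremal in the symmetric cone, and it is not extremal in the full cone (Remark \ref{R:n=m}). Thus the conjecture holds whenever \eqref{E:fed} is nonzero, and the range of $n$ in Theorem \ref{T:A} is sharp.

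\begin{main}\label{T:B}
Let $m\geq3$ and let $x\in\frac1m\ZZ^n$ be any weight vector. Then $\sE_m(x)$ is semiample, in every characteristic. If $m$ is odd, so is $\sH(x)$.
\end{main}

For equal weights and prime $m=p$, the class $\sH(x)$ is proportional to the pullback of $\frac{8p^2}{p^2-1}\lambda-\delta_{\irr}$, shown to be nef in \cite[Proposition 5.4]{Fed11}. This class is log canonical, so in characteristic zero its semiampleness is an instance of the abundance conjecture. The divisors $\sE_m(x)$ are in general not of that kind \cite[Remark 5.7]{Fed11}. Our proof does not use the minimal model program. It produces sections from the covariances of a random vector attached to a tree.

Nonzero symmetric nef divisors are big \cite{KM}. By Theorems \ref{T:A} and \ref{T:B}, each divisor in Theorem \ref{T:A} therefore defines a birational morphism from $\M_{0,n}$ onto a normal projective variety of Picard number one.

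For unequal weights extremality can fail. We describe exactly when it does, provided one weight is repeated often.

\begin{main}\label{T:C}
Let $m\geq3$, $m\neq4$, and let $x\in\frac1m\ZZ^n$ be a weight vector with no integral entry. Suppose that for some $j$ coprime to $m$, at least $10m$ entries are congruent to $j/m$ modulo $\ZZ$. Then $\sE_m(x)$ spans an extremal ray of $\Nef(\M_{0,n})$ if and only if every integral set has a subset of weight $1/m$ modulo $\ZZ$.
\end{main}

For prime $m=p$ the repetition hypothesis is automatic once $n\geq10p(p-1)$. So for each odd prime, only finitely many weight vectors without integral entries (modulo $\ZZ^n$) are left undecided.

Finally, we treat the determinants themselves, with no restriction on the weights. Up to scalars, the $\sD(x)$ with $x$ rational are the type A level one conformal blocks divisors \cite{Fak,Fed11}. Giansiracusa and Gibney \cite{GG} realized them as GIT polarizations and proved that they span a polyhedral cone, extending work of Alexeev and Swinarski \cite{AS}. The symmetric ones are extremal in the symmetric cone \cite{AGSS,GG}. The hyperplanes $x(I)=k$, for $k\in\ZZ$, divide the weight vectors into relatively open polytopes, which we call \emph{cells}.

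\begin{main}\label{T:D}
Let $\sigma$ be the cell containing a weight vector $x$. The smallest face of $\Nef(\M_{0,n})$ containing $\sD(x)$ has the same linear span as $\{\sD(y):y\in\sigma\}$. In particular, if $\sigma$ is a point, then $\sD(x)$ is zero or extremal. Every extremal ray of the cone spanned by the type A level one conformal blocks divisors is an extremal ray of $\Nef(\M_{0,n})$.
\end{main}

Theorem \ref{T:B} is proved in Section \ref{S:semiample}, Theorems \ref{T:A} and \ref{T:C} in Section \ref{S:extremal}, and Theorem \ref{T:D} in Section \ref{S:faces}. An arithmetic lemma is deferred to Section \ref{S:arith}.

\subsection{An example on $\M_{0,10}$}
The class $\sE_5(2/5,\dots,2/5)$ is proportional to $4\Delta_2+6\Delta_3+6\Delta_4+7\Delta_5$. Among the extremal rays of $\Nef(\M_{0,10}/S_{10})$ tabulated in \cite{Fed11}, it is the only one listed without a conformal blocks interpretation. It vanishes on the F-curves of types $(4,2,2,2)$, $(3,3,3,1)$, and $(3,3,2,2)$. On the quotient, which has Picard number $4$, these give three independent classes. Theorem \ref{T:A} says that on $\M_{0,10}$, which has Picard number $466$, they still span a hyperplane.

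\subsection{Notation and conventions}
We work over an algebraically closed field of any characteristic, with $n\geq4$. Divisor classes have real coefficients. The \emph{F-cone} is the cone of classes that are nonnegative on all F-curves. Congruences between weights are modulo $\ZZ$, and $t=1/m$ throughout.

A \emph{set function} is a real function $g$ on subsets of $[n]$ with $g(\emptyset)=0$ and $g(I)=g(I^c)$. It defines the class
\[
[g]=\sum_i g(\{i\})\psi_i-\sum_{I,J}g(I)\Delta_{I,J}.
\]
We use the following facts; see \cite{Keel} and \cite[\S\S2--3]{Fed14}. Every class has this form. We have $[g]=0$ if and only if $g$ is a \emph{Keel function}, that is, $g(I)=\sum_{i\in I,k\notin I}w_{ik}$ for some numbers $w_{ik}=w_{ki}$. Keel functions form a space of dimension $\binom n2$. The F-curves $F(A,B,C,D)$, indexed by partitions of $[n]$ into four parts, span $N_1(\M_{0,n})$, and
\begin{equation}\label{E:F}
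[g]\cdot F(A,B,C,D)=g(A)+g(B)+g(C)+g(D)-g(A\cup B)-g(A\cup C)-g(A\cup D).
\end{equation}
A partition of $[n]$ into $k$ blocks gives an attaching map $\M_{0,k}\to\M_{0,n}$, and pulling back amounts to restricting $g$ to unions of blocks. By \eqref{E:F}, for any partition $(A,B,C,D,K)$ into five parts,
\begin{equation}\label{E:five}
F(A\cup B,C,D,K)+F(A,B,C\cup D,K)\quad\text{is symmetric in }A,B,C,D.
\end{equation}

If no part of a partition is integral, its \emph{level} is the sum of the fractional parts of the weights of its parts. On an F-curve of level $2$, the degree of $\sD(x)$ is twice the least distance from the weight of a part to $\ZZ$. On all other F-curves it is zero \cite[Proposition 4.8]{Fed11}. The class $\sD(x)$ is nef for rational $x$ \cite[Theorem 3.4]{Fed13}, and hence for all $x$.

For $x\in\frac1m\ZZ^n$, an F-curve is \emph{null} if it has level $1$ or $3$, or if its parts have weights congruent to $t,t,-t,-t$. Then $\sE_m(x)$ has degree zero on null curves. It has degree $t$ on F-curves with exactly one integral part. Curves of weights $t,t,-t,-t$ show that the coefficient $1/m$ in $\sE_m$ cannot be increased. We write $e$ for the set function defining $\sE_m(x)$. It equals $t$ on integral sets and $\varphi(x(I))$ on all other sets $I$.

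\section{Semiample divisors from random vectors}\label{S:semiample}

Let $T$ be a trivalent tree with leaves labeled by $[n]$. Every edge, legs included, splits $[n]$ into two \emph{branches}. Every trivalent vertex partitions $[n]$ into three branches.

A \emph{certificate} for a rational set function $g$ and the tree $T$ is a rational Keel function $Q\geq g$ that equals $g$ on all branches. Given one, we have
\begin{equation}\label{E:cert}
[g]=\sum_{I,J}\bigl(Q(I)-g(I)\bigr)\Delta_{I,J}.
\end{equation}
This effective divisor avoids every curve whose dual tree is a contraction of $T$. So $[g]$ is semiample if every $T$ has a certificate. This criterion is due to Fedorchuk \cite[\S4]{Fed14}.

We apply it to $g=e$, and to the set function defining $\sH(x)$, which is $3/2$ on integral sets and $1$ on the other nonempty proper subsets. An internal edge has two further branches $A,B$ at one end and $A',B'$ at the other. Call it \emph{special} if, for some labeling,
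\[
x(A)\equiv x(A')\equiv a,\qquad x(B)\equiv x(B')\equiv-a.
\]
Here $a=t$ in the case of $\sE_m$, and $a$ is any noninteger in the case of $\sH$. In both cases $2a\notin\ZZ$ and $[g]\cdot F(A,B,A',B')=0$.

\begin{lemma}\label{L:flip}
For every $T$ there is a tree $T'$ without special edges such that every integral branch of $T'$ is a branch of $T$, and every certificate for $T'$ is a certificate for $T$.
\end{lemma}

\begin{proof}
Replace a special edge by the edge that separates $A\cup A'$ from $B\cup B'$. This removes two integral branches and creates none. Let $Q$ be a certificate for the new tree. Then $Q-g$ is nonnegative and vanishes on $A,B,A',B'$, and its class has degree zero on $F(A,B,A',B')$. By \eqref{E:F} it vanishes on $A\cup B$, so $Q$ is a certificate for the old tree. Repeat until no special edge remains.
\end{proof}

\begin{construction}\label{C:markov}
Suppose that each vertex, with branches $A,B,C$, carries a probability law for a centered triple $(X_A,X_B,X_C)$ with sum zero. Suppose that the laws at the two ends of each internal edge agree under the rule $X_{K^c}=-X_K$. Sample the variable on one edge and proceed outward using the conditional laws at the vertices.

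The resulting joint law does not depend on the starting edge. The two sides of any edge are conditionally independent given the variable on that edge. We obtain variables $X_1,\dots,X_n$ at the leaves, with sum zero, and the definition $X_I=\sum_{i\in I}X_i$ agrees with the given variables on branches. The function
\[
Q(I)=\Var X_I=-\sum_{i\in I,\,k\notin I}\Cov(X_i,X_k)
\]
is a Keel function. For two branches $A,B$ at a vertex with third branch $C$, put
\[
v(A,B)=\Ex\Var(X_A\mid X_C)=\Ex\Var(X_B\mid X_C).
\]
\end{construction}

Let $I$ be a nonempty proper subset that is not a branch. The edges both of whose branches meet both $I$ and $I^c$ form a nonempty subtree $T_I$. Choose an edge of $T_I$ as the root. Then each vertex of $T_I$ has one \emph{inward} branch, in the direction of the root, and two \emph{outward} branches.

\begin{lemma}\label{L:mart}
We have $Q(I)\geq\sum_w c_w$, where $w$ runs over the vertices of $T_I$ and the numbers $c_w\geq0$ satisfy the following.
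\begin{enumerate}
\item If $w$ is an endpoint of $T_I$ with outward branches $A,B$, then one of them lies in $I$, the other lies in $I^c$, and $c_w=v(A,B)$.
\item Suppose $w$ has valence two in $T_I$ and inward branch $C$. Suppose its outward neighbor in $T_I$ is an endpoint with outward branches $A,B$, and put $K=A\cup B$. Then, after possibly exchanging $A$ and $B$,
\[
c_w=\Ex\Var\bigl(\Ex[X_A\mid X_K]\bigm| X_C\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a branch $K$ put $f_K=\Ex[X_{I\cap K}\mid X_K]$. Reveal the variable on the root, and then the triples at the vertices one at a time, moving outward. The conditional expectations of $X_I$ form a martingale, whose increments are orthogonal. At a vertex $w$ with outward branches $K,K'$ and inward branch $C$, the increment has variance
\[
c_w=\Ex\Var(f_K+f_{K'}\mid X_C).
\]
This proves the inequality.

An outward branch whose edge is not in $T_I$ lies in $I$ or in $I^c$. This gives (1). In (2), say $A\subset I$, so that $f_K=\Ex[X_A\mid X_K]$. If $K'\subset I^c$, then $f_{K'}=0$. If $K'\subset I$, then $f_{K'}=-X_K-X_C$, so $f_K+f_{K'}=-\Ex[X_B\mid X_K]-X_C$.
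\end{proof}

\subsection{The divisors $\sE_m$ for $m\geq4$}
We take $X_I$ to be the error in a random rounding of $x(I)$. When no branch is integral, this is dependent rounding, or pivotal sampling, along a laminar family \cite{DT,BSS}. What has to be added is the right amount of noise on the integral branches.

For a nonintegral branch $A$, we let $X_A=Y_A-\{x(A)\}$, where $Y_A\in\{0,1\}$ has mean $\{x(A)\}$. For an integral branch, $X_A$ takes each of the values $\pm1$ with probability $t/2$ and is zero otherwise. In both cases $\Var X_A=e(A)$. The laws at the vertices are as follows.
\begin{enumerate}
\item[(a)] \emph{No integral branch.} At level $1$, exactly one of $Y_A,Y_B,Y_C$ equals $1$. At level $2$, exactly one equals $0$. The means determine the probabilities.
\item[(b)] \emph{Only $C$ is integral.} With $a=\{x(A)\}$, the triple $(Y_A,Y_B,X_C)$ equals
\[
(1,0,0),\quad(0,1,0),\quad(1,1,-1),\quad(0,0,1)
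\]
with probabilities $a-t/2$, $1-a-t/2$, $t/2$, $t/2$, respectively.
\item[(c)] \emph{All branches are integral.} Each permutation of $(1,-1,0)$ has probability $t/4$, and $(0,0,0)$ has probability $1-3t/2$.
\end{enumerate}

\begin{prop}\label{P:E}
Let $m\geq4$. Every tree $T$ has a certificate $Q$ for $e$. It can be chosen so that $Q(I)>t$ for each integral $I$ that is not a branch of $T$ and has no subset of weight congruent to $\pm t$.
\end{prop}

\begin{proof}
By Lemma \ref{L:flip} we may assume that $T$ has no special edge. Let $Q$ be given by the laws above. It is rational and equals $e$ on branches. For any $I$, put $a=\{x(I)\}$. The variable $X_I+a$ is integer valued, so $\Ex[(X_I+a)(X_I+a-1)]\geq0$. This says that $Q(I)\geq a(1-a)$. It remains to prove $Q(I)\geq t$ when $I$ is integral and not a branch.

We use one elementary estimate. Suppose that, together with a given value of $X_C$, a variable $Y$ takes two values at distance $d$ with probabilities at least $\mu$ and $\mu'$. Then this value of $X_C$ contributes at least $d^2\mu\mu'/(\mu+\mu')$ to $\Ex\Var(Y\mid X_C)$.

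Let $K$ be an integral branch at a vertex and $C$ another branch there. We claim that for every function $f$ and each $s=\pm1$,
\begin{equation}\label{E:next}
\Ex\Var\bigl(f(X_K)\mid X_C\bigr)\geq\tfrac t4\bigl(f(s)-f(0)\bigr)^2.
\end{equation}
In case (b), one value of $X_C$ occurs with each of $X_K=s$ and $X_K=0$ with probability at least $t/2$. In case (c), both $X_C=0$ and $X_C=-s$ do so with probability at least $t/4$. This proves the claim.

Put $\rho=t/(2-2t)$. Since $t\leq1/4$, we have $\rho\leq1/6$. The values of $v(A,B)$ are as follows.
\begin{itemize}
\item In case (a), $v=ab/(a+b)\geq t/2$, where $a,b$ are the fractional parts of $x(A),x(B)$ at level $1$, and of their negatives at level $2$. Equality requires $a=b=t$.
\item In case (b) with $A$ or $B$ integral, $v>t/2$. Indeed, both values of the conditioning variable contribute at least $t/4$, and one contributes more.
\item In case (b) with $A\cup B$ integral, $v=(a-t/2)(1-a-t/2)/(1-t)$. If $a\notin\{t,1-t\}$, this is at least $3t/4$. If $a\in\{t,1-t\}$, it equals $(1-\rho)t/2\geq5t/12$.
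\item In case (c), $v=3t/4$.
\end{itemize}
Call an endpoint of $T_I$ \emph{weak} if its outward branches have weights congruent to $t$ and $-t$. In Lemma \ref{L:mart}, a weak endpoint contributes at least $5t/12$, and any other endpoint at least $t/2$.

If no endpoint is weak, then $Q(I)\geq t$. If $I$ has no subset of weight $\pm t$, then no endpoint is weak and each contributes more than $t/2$. This gives the strict inequality in the statement. If there are three or more endpoints, then $Q(I)\geq15t/12$.

We are left with a path $T_I$ having a weak endpoint, with outward branches $A,B$ and $K=A\cup B$. Suppose first that the path is a single edge. Its branches are integral and it is not special, so the other endpoint contributes at least $3t/4$. Hence $Q(I)>t$.

Otherwise, root the path at its far end. For $X_K=-1,0,1$, the function $\Ex[Y_A\mid X_K]$ takes the values $0,\rho,1$ or $0,1-\rho,1$, and the same holds for $B$. By Lemma \ref{L:mart}(2) and \eqref{E:next}, the neighbor of the weak endpoint contributes at least
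\[
(1-\rho)^2t/4\geq25t/144>t/6.
\]
Hence $Q(I)>5t/12+5t/12+t/6=t$.
\end{proof}

\subsection{The divisors $\sH$, and the case $m=3$}

\begin{prop}\label{P:H}
Let $m$ be odd and let $g$ be the set function defining $\sH(x)$. Every tree has a certificate for $g$.
\end{prop}

\begin{proof}
Again we may assume there is no special edge. At each vertex take the centered Gaussian triple with sum zero and variances $g(A),g(B),g(C)$. It exists because $g$ takes the values $1$ and $3/2$. Conditional expectations are linear with rational coefficients, so $Q$ is rational. We have
\[
v(A,B)=g(A)-\frac{(g(A)+g(C)-g(B))^2}{4g(C)}.
\]
This equals $3/4$ if no branch is integral, $15/16$ if only $A$ or only $B$ is, $9/8$ if all are, and $5/8$ if only $C$ is. Call an endpoint of $T_I$ \emph{weak} in the last case.

Let $I$ be a nonempty proper subset that is not a branch. Two endpoints give $Q(I)\geq5/4$, which suffices if $I$ is not integral. Suppose $I$ is integral. We get $Q(I)\geq3/2$ unless $T_I$ is a path with a weak endpoint.

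If the path is a single edge, the other endpoint is not weak, since otherwise the integrality of $I$ would make the edge special. Then $Q(I)\geq5/8+9/8$.

For longer paths, note that $\Ex[X_A\mid X_K]=X_K/2$ at a weak endpoint. So in Lemma \ref{L:mart}(2) its neighbor contributes $15/64$ or $9/32$, the latter if all its branches are integral. There are three cases.
\begin{itemize}
\item One endpoint is weak. Root at the far end to get $Q(I)\geq5/8+3/4+15/64$.
\item Both are weak and there are two edges. The middle vertex has two, hence three, integral branches, so $Q(I)\geq5/4+9/32$.
\item Both are weak and there are at least three edges. Root at an inner edge to get $Q(I)\geq5/4+15/32$.
\end{itemize}
All three bounds exceed $3/2$.
\end{proof}

Since $\sE_3(x)=\frac29\sH(x)$, Propositions \ref{P:E} and \ref{P:H} prove Theorem \ref{T:B}. \qed

\section{Extremal rays}\label{S:extremal}

\subsection{Equal weights}
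Let $x=(\theta,\dots,\theta)$ with $\theta=j/m$ and $n$ as in Theorem \ref{T:A}. Changing the sign of $j$ and reducing modulo $m$, we may assume $0<\theta<1/2$. The class $\sE_m(x)$ is nef, and it is nonzero because some F-curve has exactly one integral part. So Theorem \ref{T:A} follows from the next statement.

\begin{prop}\label{P:span}
A divisor class that vanishes on all null F-curves is a multiple of $\sE_m(x)$.
\end{prop}

Let $\mathcal W$ be the space of set functions whose classes vanish on null curves. It is a representation of $S_n$, and we bound its multiplicities. For $0\leq r\leq n/2$ put
\[
P_r(I)=\prod_{i=1}^r\bigl(1_I(2i-1)-1_I(2i)\bigr).
\]
The functions on $s$-element subsets decompose as $\bigoplus_{r\leq\min(s,n-s)}V_r$. Here $V_r$ is the irreducible representation of shape $(n-r,r)$, and it is generated by $P_r$ \cite{James}.

By Schur's lemma, the multiplicity of $V_r$ in $\mathcal W$ is the dimension of the space $\cH_r$ of functions $h$ such that $P_r(I)h(|I|)$ lies in $\mathcal W$. Such an $h$ is defined for $0<s<n$ with $r\leq s\leq n-r$, and it satisfies $h(n-s)=(-1)^rh(s)$.

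The Keel functions form $V_0\oplus V_1\oplus V_2$, with $h(s)$ equal to $s(n-s)$, $n-2s$, and $1$, respectively. The function $e$ gives a second element of $\cH_0$. It therefore suffices to prove
\begin{equation}\label{E:mult}
\dim\cH_0\leq2,\qquad\dim\cH_1\leq1,\qquad\dim\cH_2\leq1,\qquad\cH_r=0\ \text{ for }r\geq3.
\end{equation}

We apply the words \emph{null} and \emph{level} to the quadruple $(a,b,c,d)$ of cardinalities of the parts of an F-curve. The \emph{sizes} of a quadruple are the sums of one, two, or three of its entries.

\begin{lemma}\label{L:rel}
Let $h\in\cH_r$ and let $(a,b,c,d)$ be a null quadruple, in any order.
\begin{enumerate}
\item If $r=0$, then
\begin{equation}\label{E:rec}
h(a+b+c)=h(a+b)+h(a+c)+h(b+c)-h(a)-h(b)-h(c).
\end{equation}
\item If $r=1$, then $h(a+c)-h(a)=h(b+c)-h(b)$, and $s\mapsto sh(s)$ satisfies \eqref{E:rec}.
\item If $r=2$, then $h$ is constant on the sizes lying in $[2,n-2]$.
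\item If $r\geq3$, then $h$ vanishes on the sizes lying in $[r,n-r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{E:F}, with suitable placements of $1,\dots,2r$ among the parts $A,B,C,D$. Part (1) is immediate.

For (2), placing $1\in A$ and $2\in B$ gives $h(a)-h(b)=h(a+c)+h(a+d)$. Since $h(a+d)=-h(b+c)$, this is the first claim. Exchanging the roles of $b$ and $d$ gives $h(a+b+c)=h(a+b)+h(a+c)-h(a)$. So $h(\epsilon_1a+\epsilon_2b+\epsilon_3c)$ is the restriction of an affine function of $\epsilon$ to $\{0,1\}^3\setminus\{0\}$. Multiplying by $\epsilon_1a+\epsilon_2b+\epsilon_3c$ gives a quadratic polynomial without constant term, and any such polynomial satisfies \eqref{E:rec}.

For (3), placing $1,2,3,4$ in $A,C,B,D$, respectively, gives $h(a+b)=h(a+d)$. If $a\geq2$, placing them in $A,B,A,C$ gives $h(a)=h(a+d)$.

For (4), view the pairs $\{2i-1,2i\}$ as the edges of a multigraph on the four parts. If this graph is connected and bipartite, only its bipartition contributes to \eqref{E:F}. If $a\in[r,n-r]$, use a star centered at $A$ to get $h(a)=0$. If $a+b\in[r,n-r]$, choose positive degrees, at most $a,b,c,d$, with sum $r$ on each of $\{A,B\}$ and $\{C,D\}$. Since $r\geq3$, some nonnegative integer $2\times2$ matrix with these margins has at most one zero entry. It defines a connected graph, so $h(a+b)=0$.
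\end{proof}

\begin{proof}[Proof of \eqref{E:mult} for $m\geq5$]
Put $\ell=\lfloor1/\theta\rfloor+1$. We use Lemma \ref{L:arith} below. It says that every $s\in(0,n)$ not divisible by $m$, other than $1,2,\ell,\ell+1$, is the sum of three entries of a quadruple of level $1$ or $3$. It also says that $2,\ell,\ell+1$ are sizes of a single null quadruple.

To handle multiples of $m$, choose $0<u<m$ with $u\theta\equiv t$. For $m\mid s$ and $0<s<n$, the quadruple
\begin{equation}\label{E:qs}
(u,\ s-u,\ u,\ n-s-u)
\end{equation}
is null. Its sizes include $s$ and $2u$, where $2\leq2u\leq n-2$ and $m\nmid2u$.

Thus every $s\in[2,n-2]$ is a size of a null quadruple, and $\cH_r=0$ for $r\geq3$. If $h\in\cH_2$, then $h(\ell)=h(\ell+1)=h(2)$. Induction gives $h(s)=h(2)$ for $m\nmid s$, and \eqref{E:qs} gives it for $m\mid s$.

Now consider functions on $\{s:0<s<n,\ m\nmid s\}$ that satisfy \eqref{E:rec} for all quadruples of level $1$ or $3$. They are determined by their values at $1,2,\ell,\ell+1$. With $\beta(y)=1-2\{y\}$, four such functions are
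\begin{equation}\label{E:basis}
s,\qquad s(n-s),\qquad\varphi(\theta s),\qquad s\beta(\theta s).
\end{equation}
Indeed, on sums of $a,b,c$, the function $\{\theta s\}$ is additive at level $1$, and $\{-\theta s\}$ is additive at level $3$. Writing $q=\lfloor\theta s\rfloor$, these four functions have the same span as $s,s^2,sq,q(q+1)$. The latter are independent on the points $(s,q)=(1,0),(2,0),(\ell,1),(\ell+1,1)$. So \eqref{E:basis} is a basis.

Let $h\in\cH_0$. After subtracting the two known elements, $h(s)=c_1s+c_2s\beta(\theta s)$ for $m\nmid s$. Symmetry of $h$ gives
\[
c_1(2s-n)+c_2n\beta(\theta s)=0.
\]
Comparing $s=1$ with $s=m+1$ yields $c_1=0$, and then $c_2=0$. For $m\mid s$, the quadruple \eqref{E:qs} gives $h(s)+h(n-s)=0$. Hence $h=0$.

Let $h\in\cH_1$. By Lemma \ref{L:rel}(2), for $m\nmid s$ we have
\[
h(s)=c_1+c_2s+c_3\varphi(\theta s)/s+c_4\beta(\theta s).
\]
Antisymmetry gives $2c_1+c_2n+c_3n\varphi(\theta s)/(s(n-s))=0$. Comparing $s=1$ with $s=m+1$ and using $n\neq m+2$, we get $c_3=0$. After subtracting a multiple of $n-2s$, we have $h(s)=c_4\beta(\theta s)$ for $m\nmid s$. For every multiple $s$ of $m$, the quadruple \eqref{E:qs} now gives
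\[
h(s)=h(s-u)+h(2u)-h(u)=c_4\bigl(\beta(-t)+\beta(2t)-\beta(t)\bigr)=-c_4.
\]
Antisymmetry forces $c_4=0$, so $h=0$.
\end{proof}

\begin{proof}[Proof of \eqref{E:mult} for $m=3,4$]
Here $\theta=1/m$. The null quadruples are those congruent to $(1,1,2,2)$ modulo $3$ if $m=3$, and those with odd entries if $m=4$. The null quadruples of the form $(1,1,k,n-k-2)$ have $2$ as a common size, and their sizes cover $[2,n-2]$. This settles $r\geq2$. For $r\leq1$, put $\delta_k=h(k+1)-h(k)$ for $1\leq k\leq n-2$.

Let $r=1$. Then $\delta_{n-1-k}=\delta_k$, and $\delta_a=\delta_b$ whenever $(1,a,b,n-1-a-b)$ is null. If $m=4$, then $\delta_k=\delta_1$ for odd $k$. If $m=3$, then $\delta_k=\delta_1$ for $k\equiv2\pmod3$, and $\delta_k=\delta_2$ for $k\equiv1\pmod3$ with $k<n-2$. In both cases the symmetry shows that $\delta$ is constant. So $h$ is a multiple of $n-2s$.

Let $r=0$. The two known elements of $\cH_0$ are independent on $\{1,2\}$, so we may assume $h(1)=h(2)=0$. Then $\delta_1=\delta_{n-2}=0$, and $\delta_{a+b}=\delta_a+\delta_b$ whenever $(1,a,b,n-1-a-b)$ is null. If $m=4$, taking $b=1,3$ gives
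\[
\delta_{2i+1}=\delta_{2i+2}=i\delta_3.
\]
If $m=3$, taking $b=1,2$ gives
\[
\delta_{3i+1}=2i\delta_2,\qquad\delta_{3i+2}=\delta_{3i+3}=(2i+1)\delta_2.
\]
In both cases $\delta_{n-2}=0$ and $n\geq2m$ force $h=0$.
\end{proof}

This completes the proof of Proposition \ref{P:span} and of Theorem \ref{T:A}.

\subsection{Unequal weights}
We now prove Theorem \ref{T:C}. Write $\sE=\sE_m(x)$, and let $R$ be a set of $10m$ indices of weight $\theta\equiv j/m$. A nonempty set is \emph{rich} if it has at least $m$ elements in $R$, and \emph{poor} otherwise. Note that $R$ has rich subsets with fewer than $2m$ elements of any prescribed weight in $\frac1m\ZZ/\ZZ$.

\begin{proof}[Proof of sufficiency]
Let $G$ be a class that vanishes on all null curves. We show that it is a multiple of $\sE$.

\emph{Step 1.} Call an F-curve \emph{tame} if each of its parts is rich or contained in $R$. In each part of a tame curve that is not contained in $R$, merge the elements outside $R$ with at most $m-1$ elements of $R$ into one block of weight $\theta$. The tame curve then comes from an attaching map with at least $2m$ blocks, all of weight $\theta$. By Proposition \ref{P:span}, the pullback of $G$ is $c$ times that of $\sE$, for some $c$.

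Any two such maps have at least $m+2$ common singleton blocks in $R$. So both contain an F-curve with three parts inside $R$ of cardinalities $m,1,1$. On this curve $\sE$ has degree $t\neq0$, so $c$ is the same for all the maps. Replacing $G$ by $G-c\sE$, we may assume that $G$ vanishes on tame curves.

\emph{Step 2.} For poor $A$, we claim that $\gamma(A)=G\cdot F(A,B,C,D)$ is independent of the choice of rich $B,C,D$. By \eqref{E:five},
\[
F(A,B'\cup B'',C,D)-F(A,B',C,D\cup B'')=F(A\cup B',B'',C,D)-F(A\cup D,B',B'',C).
\]
The curves on the right are tame if $B',C,D$ are rich and $B''$ is rich or contained in $R$. So, as long as the three parts remain rich, we may move one element of $R$ between them. We may also move any other element together with $m$ elements of $R$. Since $|R\setminus A|>9m$, these moves connect all choices of $B,C,D$.

\emph{Step 3.} We show that $\gamma(A)=0$. Since $m\neq4$, every nonzero element of $\frac1m\ZZ/\ZZ$ occurs in a null quadruple of weights. For $\pm t$ use $(t,t,-t,-t)$. Otherwise, up to sign, use $(a,t,t,1-a-2t)$ with $0<a<1-2t$. So if $A$ is not integral, we can choose rich $B,C,D$ making the curve null, and $\gamma(A)=0$.

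If $A$ is integral, write $A=A_1\sqcup A_2$ with weights $t$ and $-t$, using the hypothesis. Choose rich $B_1,B_2,D$ partitioning $A^c$ with $x(D)\equiv t$. By \eqref{E:five},
\begin{multline}\label{E:split}
F(A_1,A_2,B_1\cup B_2,D)+F(A_1\cup A_2,B_1,B_2,D)\\
=F(A_1\cup B_1,A_2,B_2,D)+F(A_1,A_2\cup B_2,B_1,D).
\end{multline}
The first curve is null, so $\gamma(A)=\gamma(A_1)+\gamma(A_2)=0$.

\emph{Step 4.} We now know that $G$ vanishes on F-curves with at most one poor part. If an F-curve has two poor parts $A_1,A_2$, then one of its other parts splits into two rich sets $B_1,B_2$. Relation \eqref{E:split} expresses it through curves with fewer poor parts. By induction $G=0$.
\end{proof}

\begin{proof}[Proof of necessity]
Let $A$ be an integral set with no subset of weight $t$. Taking complements in $A$, it has no subset of weight $-t$ either. In particular $m\geq5$, since for $m=3$ every entry is congruent to $\pm t$. Put $\Delta_A=\Delta_{A,A^c}$. This class has both signs on F-curves, so it is not proportional to $\sE$. It suffices to show that $\sE\pm\epsilon\Delta_A$ are nef for small $\epsilon>0$.

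On each factor of $\Delta_A$, the attaching point $*$ has integral weight. Comparing set functions shows that $\sE$ restricts there to $\pi^*\sE'+t\psi_*$. Here $\pi$ forgets $*$, and $\sE'$ is the corresponding class $\sE_m$ for the remaining weights. (A factor $\M_{0,3}$ is a point and can be ignored.) The class $-\Delta_A$ restricts to $\psi_*$ on each factor. So $\sE\pm\epsilon\Delta_A$ are nef on $\Delta_A$ for $\epsilon\leq t$.

Now take an irreducible curve not contained in $\Delta_A$. Clearly $\sE+\epsilon\Delta_A$ is nonnegative on it. Choose a point of the curve outside $\Delta_A$, and a trivalent refinement $T$ of its dual tree in which $A$ is not a branch. By Proposition \ref{P:E}, the divisor \eqref{E:cert} avoids this point and contains $\Delta_A$ with a positive coefficient. There are finitely many trees, so one $\epsilon>0$ makes $\sE-\epsilon\Delta_A$ nonnegative on all such curves.
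\end{proof}

\section{Faces containing the determinants of eigenbundles}\label{S:faces}

Since $\sD(x)$ depends only on $x$ modulo $\ZZ^n$, we work in $V=\{x:\sum x_i=0\}$. A \emph{chamber} is an open cell of $V$. On a chamber $\cC$ the integers $q_I=\lfloor x(I)\rfloor$ are constant. Since $I\mapsto x(I)^2$ is a Keel function, on the closure of $\cC$ we have $\sD(x)=\sD_{\cC}(x,1)$, where
\begin{equation}\label{E:lin}
\sD_{\cC}(v,\tau)=\bigl[\,I\mapsto(2q_I+1)v(I)-q_I(q_I+1)\tau\,\bigr]
\end{equation}
is linear in $(v,\tau)\in V\times\RR$. Translation by $z\in V\cap\ZZ^n$ acts by $(v,\tau)\mapsto(v+\tau z,\tau)$. We record one consequence of \eqref{E:lin}:
\begin{equation}\label{E:ker}
\text{if $|y(I)|<1$ for all $y\in\cC$ and all $I$, then }\sD_{\cC}(0,1)=0.
\end{equation}

The F-curves on which $\sD(x)$ vanishes depend only on the cell $\sigma$ of $x$. We say that $\sigma$ \emph{contracts} them. Let $W(\sigma)$ be the space of classes vanishing on these curves, and let $L(\sigma)\subset W(\sigma)$ be the span of $\sD(\sigma)$.

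The map $\sD$ is affine on $\sigma$ and takes nef values. So the span of the smallest face containing $\sD(x)$ lies between $L(\sigma)$ and $W(\sigma)$. Also, each $\sD(x)$ is a convex combination of the values of $\sD$ at the vertices of $\sigma$, which are rational. Theorem \ref{T:D} thus reduces to the following.

\begin{prop}\label{P:WL}
For every cell $\sigma$, we have $W(\sigma)=L(\sigma)$.
\end{prop}

The proof is by crossing walls. We begin with a connectedness lemma.

\begin{lemma}\label{L:conn}
Let $J$ be a finite weighted set of integer total weight, with no nonempty proper subset of integer weight. Let $f$ be a function on the three-part partitions of $J$ of level $2$. Suppose $f$ agrees on any two that coarsen a common four-part partition. Then $f$ is constant.
\end{lemma}

\begin{proof}
If $(A,B,C,D)$ has level $k$, then
\begin{equation}\label{E:count}
\text{exactly $k-1$ of $(A\cup B,C,D)$ and $(A,B,C\cup D)$ have level $2$.}
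\end{equation}
Draw a trivalent tree with leaves $J$ in the plane, and consider the gaps between cyclically consecutive leaves. Three gaps cut $J$ into three arcs. Call the triple \emph{good} if this partition has level $2$. By \eqref{E:count}, any four gaps contain an even number of good triples, and $f$ agrees on these.

Take two good triples, and a gap $y$ in the second. By parity, we can replace the first by a good triple containing $y$, without changing the value of $f$. If the two triples now share two gaps, their values agree. Otherwise write them as $yab$ and $ycd$. If one of $yac,yad,ybc,ybd$ is good, it links them. If none is, then $abc$ and $acd$ are good by parity, and we use the chain $yab,abc,acd,ycd$.

So $f$ is constant on the level $2$ vertices of the tree. By \eqref{E:count}, flipping an internal edge preserves the number of such vertices, and by hypothesis it preserves the value of $f$. Any two trivalent trees are related by flips, and every three-part partition occurs in some tree.
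\end{proof}

Let $\cC_-$ and $\cC_+$ be chambers with a common facet, and let $x$ be a general point of that facet. Its only integral sets are some $I$ and $J=I^c$. Choose the names so that the weight of $I$ is larger on $\cC_+$. Put
\[
\omega_I(v,\tau)=v(I)-x(I)\tau,
\]
and let $\Gamma$ be the class of the indicator function of $\{I,J\}$. By \eqref{E:lin},
\begin{equation}\label{E:jump}
\sD_{\cC_+}-\sD_{\cC_-}=2\omega_I\,\Gamma.
\end{equation}
Call an F-curve \emph{new} if it is contracted by $\cC_-$ but not by $\cC_+$. There are two kinds, with levels computed at $x$:
\begin{enumerate}
\item $F(I,A,B,C)$, where $(A,B,C)$ is a partition of $J$ of level $2$;
\item $F(J,A,B,C)$, where $(A,B,C)$ is a partition of $I$ of level $1$.
\end{enumerate}
Exchanging the levels $1$ and $2$ gives the curves contracted by $\cC_+$ only. The class $\Gamma$ has degree $1$ on all these curves, and degree $0$ on the F-curves contracted by both chambers.

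\begin{lemma}\label{L:cross}
Each $G\in W(\cC_+)$ has constant degree on the new curves of each kind. Suppose that the two constants agree for every $G$, or that one kind is absent. Then $W(\cC_-)=L(\cC_-)$ implies $W(\cC_+)=L(\cC_+)$.
\end{lemma}

\begin{proof}
Put $f(A,B,C)=G\cdot F(I,A,B,C)$, which vanishes at level $1$. Let $(A,B,C,D)$ be a partition of $J$.

If it has level $2$, then by \eqref{E:five} with $K=I$ and by \eqref{E:count}, $f$ agrees on its three coarsenings of level $2$. If it has level $3$, then $\cC_+$ contracts the four curves of the form $F(I\cup C,A,B,D)$. So \eqref{E:five} with $K=D$ gives $f(A\cup B,C,D)=f(A\cup C,B,D)$, and by symmetry $f$ agrees on all six coarsenings. Lemma \ref{L:conn} now gives constancy for the first kind. For the second kind, change the sign of $x$ and exchange $I$ and $J$.

Suppose that $G$ has degree $c$ on all new curves. Then $G-c\Gamma\in W(\cC_-)=L(\cC_-)$. By \eqref{E:jump}, $G\in L(\cC_+)+c'\Gamma$ for some $c'$. We are done if $c'=0$.

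Otherwise $\Gamma\in W(\cC_+)$. Then $I$ has no three-part partition of level $2$, and $J$ has none of level $1$. For $|I|\geq3$, a trivalent tree on $I$ has $\sum_{i\in I}\{x_i\}-1$ vertices of level $2$. Apply this to $x$ on $I$ and to $-x$ on $J$. We find that, after a translation, $x$ is positive on $I$ and negative on $J$, with $x(I)=1$. (For sets with one or two elements this is automatic.) Now \eqref{E:ker} applies to $\cC_-$, and \eqref{E:jump} gives $\sD_{\cC_+}(0,1)=-2\Gamma$. So $\Gamma\in L(\cC_+)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:WL} for chambers]
A chamber with $\sum\{x_i\}=1$ contracts every F-curve, so $W=L=0$ there. We propagate this equality using Lemma \ref{L:cross}. Both kinds of new curves can be present only if $|I|,|J|\geq3$. This settles $n\leq5$.

Let $n=6$, and regard weight vectors as points of $[0,1]^6$. Both kinds are present only when the weight of a triple increases through $1$ inside the slice $\sum x_i=3$. We can avoid such crossings. First reach the slice $\sum x_i=2$. Then enter the slice $\sum x_i=3$ by crossing the wall $x_1\in\ZZ$ near
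\[
(0,\tfrac25,\dots,\tfrac25)\equiv(1,\tfrac25,\dots,\tfrac25).
\]
At this point all triples have weight strictly between $1$ and $2$. Along a general segment from there to any other chamber of the slice, the weight of a triple can cross $1$ only downward. The slices $\sum x_i=4,5$ are then reached without obstruction.

Let $n\geq7$. Two new curves of different kinds come from the attaching map $\M_{0,6}\to\M_{0,n}$ given by three parts of $I$ and three parts of $J$. The weights of the six parts map $\cC_+$ onto an open subset of a chamber $\cC'$. Any $G\in W(\cC_+)$ pulls back into $W(\cC')=L(\cC')$. For $y\in\cC_+$ near $x$, the class $\sD(y)$ has the same degree $2(y(I)-x(I))$ on both curves. So all of $L(\cC')$ has equal degrees on them, and Lemma \ref{L:cross} applies to every crossing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:WL} for all cells]
Let $x\in\sigma$ and $G\in W(\sigma)$. Suppose first that some $x_i$ is an integer. Then $G$ vanishes on all F-curves with a part $\{i\}$, so it is pulled back under the map forgetting $i$. The same holds for $\sD(y)$ with $y\in\sigma$, and we conclude by induction on $n$.

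Suppose now that no $x_i$ is an integer. Choose a chamber $\cC$ with $x$ in its closure. Then $W(\sigma)\subset W(\cC)$, so $G=\sD_{\cC}(v,\tau)$ for some $(v,\tau)$. The span of $\sigma\times\{1\}$ is cut out by the forms $\omega_I$ with $I$ integral for $x$. So it suffices to arrange that all these forms vanish at $(v,\tau)$.

Take such an $I$ and $J=I^c$, named so that $y(I)>x(I)$ for $y\in\cC$. Put $k=\sum_{i\in J}\{x_i\}$, and suppose $k>1$. Let $\Sigma$ be the sum of the curves $F(I,A,B,C)$ over the vertices $(A,B,C)$ of a trivalent tree on $J$. The cell $\sigma$ contracts these curves, so $G\cdot\Sigma=0$. By \eqref{E:F},
\[
[g]\cdot\Sigma=(|J|-2)g(I)+\sum_{i\in J}\bigl(g(\{i\})-g(I\cup\{i\})\bigr).
\]
Substituting $g(K)=\varphi(y(K))$, for $y\in\cC$ near $x$, gives
\[
\sD(y)\cdot\Sigma=2(k-1)\bigl(y(I)-x(I)\bigr).
\]
By linearity, $0=G\cdot\Sigma=2(k-1)\omega_I(v,\tau)$, so $\omega_I(v,\tau)=0$. Symmetrically, the same holds if $\sum_{i\in I}\{-x_i\}>1$.

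In the remaining case both sums equal $1$. Translate so that $x$ is positive on $J$ and negative on $I$, with $x(J)=1$. Then $\sD_{\cC}(0,1)=0$ by \eqref{E:ker}. Moreover $\omega_I(0,1)\neq0$, while $\omega_K(0,1)=0$ for every integral $K\neq I,J$. Adding a multiple of $(0,1)$ to $(v,\tau)$ therefore makes $\omega_I$ vanish, and changes neither $G$ nor these other forms. Doing this for each such pair $\{I,J\}$ finishes the proof.
\end{proof}

\begin{remark}\label{R:n=m}
Let $n=m$ and $x=(\theta,\dots,\theta)$, with $\theta=j/m<1/2$ in lowest terms and $j\geq2$. There are no integral sets, so $\sE_m(x)=\sD(x)$ and $x$ lies in a chamber. Differentiating $\sD$ in the direction $(1,-1,0,\dots,0)$ gives the class of $P_1(I)\beta(\theta|I|)$. Comparing $s=1$ and $s=2$ shows that $\beta(\theta s)$ is not proportional to $n-2s$. So this class is nonzero and not symmetric. Hence $\sE_m(x)$ is not extremal in $\Nef(\M_{0,n})$.
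\end{remark}

\section{Finding null quadruples}\label{S:arith}

It remains to prove the lemma used in Section \ref{S:extremal}.

\begin{lemma}\label{L:arith}
Let $m\geq5$, let $\theta=j/m\in(0,1/2)$ be in lowest terms, and let $n\geq2m$ be a multiple of $m$. Put $\ell=\lfloor1/\theta\rfloor+1$.
\begin{enumerate}
\item If $0<s<n$, $m\nmid s$, and $s\notin\{1,2,\ell,\ell+1\}$, then there is a quadruple $(a,b,c,n-s)$ of level $1$ or $3$.
\item Some null quadruple has $2,\ell,\ell+1$ among its sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta s=q+\xi$ with $q\in\ZZ$ and $0<\xi<1$. Let $s=a+b+c$ with $a,b,c>0$ and with $a,b$ not divisible by $m$. The quadruple has level $1$ if $\{\theta a\}+\{\theta b\}<\xi$. It has level $3$ if $\{-\theta a\}+\{-\theta b\}<1-\xi$.

If $\xi>2\theta$, take $(a,b,c)=(1,1,s-2)$. Assume now that $\xi\leq2\theta$. Then $q=0$ would force $s\in\{1,2\}$, and $q=1$ would force $s\in\{\ell,\ell+1\}$. So $q\geq2$. Since $m\geq5$, we have $\theta\neq1/4,1/3$.

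\emph{Case 1: $\theta<1/4$.} Let $N(k)$ be the largest integer with $\theta N(k)<k$, so that $\theta N(k)\geq k-\theta$. Then
\[
\theta\bigl(2N(1)+N(q-1)\bigr)\geq q+1-3\theta>q+\xi-\theta=\theta(s-1).
\]
So $s=a+b+c$ with $1\leq a,b\leq N(1)$ and $1\leq c\leq N(q-1)$. The numbers $1-\theta a$, $1-\theta b$, $q-1-\theta c$ are positive with sum $1-\xi$. Hence the level is $3$.

\emph{Case 2: $1/4<\theta<1/3$.} Here $s>6$ and $\xi\leq2\theta<6\theta-1$. So $2(1-3\theta)<1-\xi$, and $(3,3,s-6)$ gives level $3$.

\emph{Case 3: $1/3<\theta<1/2$.} Here $s>4$. If $\xi<4\theta-1$, then $(2,2,s-4)$ gives level $3$. Otherwise $\theta s\geq4\theta+1>6\theta$, so $s>6$. Since $2(3\theta-1)<4\theta-1\leq\xi$, the choice $(3,3,s-6)$ gives level $1$.

For (2), if $\theta<2/5$ then $(1,1,\ell,n-\ell-2)$ has level $1$; its last entry is positive because $\ell\leq m+1$. If $\theta\geq2/5$, then $\ell=3$. For $\theta>2/5$ the quadruple $(1,2,2,n-5)$ has level $3$. For $\theta=2/5$ the quadruple $(2,2,3,n-7)$ has weights $-t,-t,t,t$.
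\end{proof}

\end{document}
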